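# Steklov Eigenvalues Locally Maximised by the Ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Steklov eigenvalues of a bounded Lipschitz domain are the eigenvalues of its Dirichlet-to-Neumann map. Among domains of given volume, the first non-zero one is largest for the ball. This article determines, in every dimension $n\ge3$, all indices $k$ for which the ball is a local maximiser of the $k$-th eigenvalue at fixed volume. They are exactly the first indices of the multiple eigenvalues of the ball, that is $k=1,4,9,16,\dots$ in three dimensions. For these indices the ball is a strict maximiser among all Lipschitz sets close to it in measure, with a sharp quadratic stability estimate. For every other index it is beaten by smooth convex perturbations.

## 1. Introduction and Main Result

Let $\Omega\subset\mathbb R^n$ be a bounded open set with Lipschitz boundary. A number $\sigma$ is a *Steklov eigenvalue* of $\Omega$ if some non-zero harmonic function on $\Omega$ has outward normal derivative $\sigma u$ on $\partial\Omega$, where $u$ is its trace. The eigenvalues $0=\sigma_0\le\sigma_1\le\cdots\nearrow\infty$ are given by

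$$\sigma_k(\Omega)=\min_{\substack{V\subset H^1(\Omega)\\ \dim V=k+1}}\ \max_{0\ne u\in V}\frac{\int_\Omega|\nabla u|^2}{\int_{\partial\Omega}u^2}. \tag{1.1}$$

A basic problem is to maximise $\sigma_k$ among sets of given volume, and in particular to decide when the ball is optimal. Surveys of the subject are [9, 11].

Fix $n\ge3$. Let $B$ be the unit ball, $S$ its boundary, and $N_j$ the dimension of the space of spherical harmonics of degree $j$ on $S$. The eigenvalues of $B$ form clusters,

$$\sigma_k(B)=\ell\quad\text{for }k_\ell\le k<k_{\ell+1},\qquad k_\ell:=N_0+\dots+N_{\ell-1}.$$

For a set with $|\Omega|=|B|$, the distance to a ball is measured by the *asymmetry*

$$\mathcal A(\Omega):=\min_{y\in\mathbb R^n}|\Omega\,\triangle\,(B+y)|.$$

**Theorem 1.1.** *Let $n\ge3$ and $\ell\ge1$.*

*(i) There are $\delta,c>0$, depending only on $n$ and $\ell$, such that every bounded Lipschitz open set $\Omega\subset\mathbb R^n$ with $|\Omega|=|B|$ and $\mathcal A(\Omega)\le\delta$ satisfies*

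$$\sigma_{k_\ell}(\Omega)\le\sigma_{k_\ell}(B)-c\,\mathcal A(\Omega)^2 .$$

*(ii) There are smooth strictly convex domains $\Omega_t$, with $|\Omega_t|=|B|$ and $\Omega_t\to B$ smoothly as $t\to0+$, such that*

$$\sigma_k(\Omega_t)=\sigma_k(B)+t+O(t^2)\qquad\text{for all }k_\ell<k<k_{\ell+1}.$$

*Hence, for $k\ge1$, the ball is a local maximiser of $\sigma_k$ at fixed volume if and only if $k=k_\ell$ for some $\ell\ge1$.*

*Remark.*

- For $n=3$ the indices $k_\ell$ are the squares. For $n=4$ they are $1,5,14,30,\dots$.
- Part (i) places no restriction on the topology, diameter, perimeter or Lipschitz constant of $\Omega$. Holes, spikes and distant components are all allowed.
- Part (i) holds in the $L^1$ topology and part (ii) in the $C^\infty$ topology. The list of indices is therefore the same for every intermediate notion of a local maximiser.
- The exponent $2$ cannot be lowered (Appendix A).
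- The assumption $n\ge3$ is necessary. The disc is a local maximiser of $\sigma_k$ only for $k=1$ [2].

The previous results are strongest for the first eigenvalue. Weinstock [17] showed that the disc maximises $\sigma_1$ among simply connected planar domains of given perimeter. Brock [8] showed that the ball maximises $\sigma_1$ at fixed volume in every dimension, and Brasco, De Philippis and Ruffini [7] added the sharp stability estimate. The case $\ell=1$ of part (i) is thus known, globally. A second order analysis of the first cluster, for the more general Wentzell problem, is in [10].

For higher eigenvalues, maximisers exist in a relaxed sense [6], and they have been computed numerically in the plane [1] and for $n=3,4$ [4]. The computations of Antunes [4] suggest that, for $n=3$, the ball maximises $\sigma_4$ but neither $\sigma_9$ nor $\sigma_{16}$.

The closest rigorous results are those of Viator and Osting [16] for $n=3$ and of Tan and Viator [15] for $n\ge4$; see also [14]. They show that the ball is stationary for $\sigma_{k_\ell}$, and that it does not maximise the last eigenvalue $\sigma_{k_{\ell+1}-1}$ of a cluster. Both conclusions are drawn from the first order perturbation matrix. That matrix vanishes for all odd perturbations, and for all perturbations of degree greater than $2\ell$, so it does not decide local maximality. In the plane the question was answered, negatively, by the second order expansion of Alland and Viator [2].

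This article settles the local problem in all remaining dimensions and for all indices. The answer is opposite to the planar one, and the mechanism is a sum over spherical harmonics whose lower bound carries the factor $n-3$. Global maximality is not settled here, and no lower bound for $\delta$ is claimed. If the computations in [4] are correct, then for $\sigma_9$ and $\sigma_{16}$ in $\mathbb R^3$ the ball is a strict local maximiser which is not global.

## 2. Outline of the Proof of Theorem 1.1

The argument has three parts.

- The boundary integral in (1.1) is bounded below by a volume integral. The resulting form is restricted to truncated harmonic polynomials and expanded to second order in $\mathbf 1_\Omega-\mathbf 1_B$ (Section 4).
- The second order coefficients which could have the wrong sign are shown to be negative (Section 5).
- The remaining modes are controlled by the first order splitting of the cluster, which also gives part (ii) (Section 6).

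In what follows $\ell\ge1$ is fixed, $x=r\omega$ with $\omega\in S$, and

$$a:=n-2\ge1,\qquad \lambda_j:=j(j+a),\qquad \nu:=2\ell+a,\qquad K:=4\ell+a-1 .$$

Volume and surface measure are divided by the area of $S$, which affects only constants. The mean over $S$ is written $\langle\,\cdot\,\rangle$, and $\|f\|^2=\langle f^2\rangle$. The space of real spherical harmonics of degree $j$ is $\mathcal H_j$, and $\Pi_j$ is the orthogonal projection onto it.

Call $\Omega$ *centred* if $|\Omega|=|B|$ and $\int_\Omega\omega\,dx=0$. Its deviation from $B$ is recorded by

$$\varphi(\omega):=\int_0^\infty(\mathbf 1_\Omega-\mathbf 1_B)(r\omega)\,r^{n-1}dr,\qquad \varphi_m:=\Pi_m\varphi,\qquad \varepsilon^2:=\int_{\Omega\triangle B}\min(|r-1|,1)\,dx .$$

**Proposition 2.1** (Proved in Section 4). *Every $\Omega$ with $|\Omega|=|B|$ has a centred translate, and for this translate $\varepsilon\to0$ as $\mathcal A(\Omega)\to0$. If $\Omega$ is centred and $\varepsilon\le1$, then $\varphi_0=\varphi_1=0$ and*

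$$\langle|\varphi|\rangle\le|\Omega\triangle B|\le C\varepsilon .$$

In particular each $\varphi_m$ is $O(\varepsilon)$ in any norm on $\mathcal H_m$. The modes which need the most care are

$$I:=\{m\text{ odd}:3\le m\le2\ell-1\}.$$

Moving volume away from the ball lowers the eigenvalues of the cluster on average. This is measured by

$$\tau(r):=\ell\nu\,r^{2\ell-2}-\ell(\nu+1)\,r^{2\ell-1},\qquad D:=\int_{\Omega\triangle B}|\tau(r)-\tau(1)|\,dx .$$

**Proposition 2.2** (Proved in Section 4). *If $\Omega$ is centred and $\varepsilon$ is small, then*

$$D\ge c\,\varepsilon^2\qquad\text{and}\qquad D\ge\frac{\ell K}{2}\sum_{m\in I}\|\varphi_m\|^2-C\varepsilon^3 .$$

The perturbation also couples the cluster to the other clusters. Let $P_j$ be the Gegenbauer polynomial of degree $j$ and parameter $a/2$, normalised by $P_j(1)=1$. Define $w_{j,m}$ and $b_{j,m}$ by

$$P_\ell P_m=\sum_j w_{j,m}P_j,\qquad b_{j,m}:=\tfrac12(\lambda_m+\lambda_\ell-\lambda_j)+\ell ,$$

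and define $R_j:\mathcal H_\ell\to\mathcal H_j$ by

$$R_jg:=-\sum_{m\le j+\ell}b_{j,m}\,\Pi_j(\varphi_mg).$$

**Proposition 2.3** (Proved in Section 4). *Let $\Omega$ be centred, let $\varepsilon$ be small and let $0<\kappa\le1$. There is a symmetric operator $X$ on $\mathcal H_\ell$ with the following properties.*

*(a) If $\sigma_{k_\ell}(\Omega)>\ell-\kappa\varepsilon^2$, then $X$ is positive definite.*

*(b) $X=R_\ell+O(\varepsilon^2+D)$.*

*(c) The trace satisfies*

$$\frac{\operatorname{tr}X}{N_\ell}=-D-\frac\ell2\sum_{m\in I}\lambda_m\|\varphi_m\|^2-\sum_{\substack{j\le3\ell\\ j\ne\ell}}\sum_m\frac{w_{j,m}b_{j,m}^2}{j-\ell}\|\varphi_m\|^2+O\big(\kappa\varepsilon^2(1+D)\big)+o(\varepsilon^2).$$

The terms with $j<\ell$ are non-negative, as lower clusters push the eigenvalue up. By Propositions 2.2 and 2.3, the net effect of a mode $m\in I$ is governed by

$$T_m:=-\frac\ell2(K+\lambda_m)-\sum_j\frac{w_{j,m}b_{j,m}^2}{j-\ell}.$$

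For odd $m$ only indices with $j-\ell$ odd occur in this sum. Its singular part is a multiple of

$$G_m:=\sum_j\frac{w_{j,m}}{\lambda_j-\lambda_\ell},$$

a sum whose terms have both signs. The next statement is where the dimension enters.

**Proposition 2.4** (Proved in Section 5). *For odd $m$ with $1\le m\le2\ell-1$,*

$$G_m\ge\frac{n-3}{(\nu-1)(\lambda_m+2\ell)} .$$

**Proposition 2.5** (Proved in Section 5). *$T_m<0$ for every $m\in I$.*

As an illustration take $n=3$ and $\ell=2$, which is the eigenvalue $\sigma_4$. Then $I=\{3\}$ and

$$P_2P_3=\tfrac9{35}P_1+\tfrac4{15}P_3+\tfrac{10}{21}P_5,\qquad (b_{1,3},b_{3,3},b_{5,3})=(10,5,-4),$$

so that

$$T_3=-20+\tfrac{180}{7}-\tfrac{20}{3}-\tfrac{160}{63}=-\tfrac{220}{63}.$$

The first two terms alone have a positive sum, so trial functions of degree greater than $\ell$ are needed. In the plane the same formula gives $T_3=40/3>0$.

Finally, the first order behaviour of a cluster under smooth deformations is known [15, 16]. A short derivation is included for completeness.

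**Proposition 2.6** (Proved in Section 6). *Let $\psi\in C^\infty(S)$ with $\langle\psi\rangle=0$, and let $\Omega_t$ be the dilate of $\{r<1+t\psi(\omega)\}$ with volume $|B|$. As $t\to0+$,*

$$\sigma_{k_\ell+i}(\Omega_t)=\ell+t\mu_i+O(t^2),\qquad 0\le i<N_\ell,$$

*where $\mu_0\le\mu_1\le\cdots$ are the eigenvalues of the form $-\sum_m b_{\ell,m}\langle(\Pi_m\psi)fg\rangle$ on $\mathcal H_\ell$.*

### 2.1 Further Notation and Conventions

- The positive constants $c$, $C$, and all implied constants, depend only on $n$ and $\ell$. In Proposition 2.6 they may also depend on $\psi$.
- The symbols $o(1)$ and $o(\varepsilon^2)$ refer to $\varepsilon\to0$, uniformly in centred $\Omega$ and in $0<\kappa\le1$.
- $\nabla_S$ and $\Delta_S$ are the gradient and Laplacian of $S$, so that $\Delta_S=-\lambda_j$ on $\mathcal H_j$.
- $d\mu$ is the probability measure on $[-1,1]$ proportional to $(1-t^2)^{(a-1)/2}dt$.
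- $L:=(1-t^2)\frac{d^2}{dt^2}-(a+1)t\frac d{dt}$ and $\Theta:=-(1-t^2)\frac d{dt}$.

## 3. Collected Properties of Gegenbauer Polynomials and Spherical Harmonics

The classical facts in this section are in [3, Chapters 6 and 9].

### 3.1 Properties of Gegenbauer Polynomials

The polynomials $P_j$ have the parity of $j$ and satisfy

$$LP_j=-\lambda_jP_j,\qquad P_j'(1)=\frac{\lambda_j}{a+1},\qquad \int P_iP_j\,d\mu=\frac{\delta_{ij}}{N_j}, \tag{3.1}$$

$$(2p+a)\,tP_p=(p+a)P_{p+1}+pP_{p-1},\qquad (2p+a)\,\Theta P_p=p(p+a)(P_{p+1}-P_{p-1}). \tag{3.2}$$

In $L^2(d\mu)$ the operator $L$ is symmetric on polynomials, and the adjoint of $\Theta$ is $-\Theta-(a+1)t$.

By (3.1), $w_{j,m}=N_j\int P_jP_\ell P_m\,d\mu$. Dougall's linearisation formula [3, §6.8] shows that

$$w_{j,m}>0\ \text{ if }\ |\ell-m|\le j\le\ell+m\ \text{ and }\ j+\ell+m\text{ is even},\qquad w_{j,m}=0\ \text{ otherwise}. \tag{3.3}$$

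**Lemma 3.1.** *For every $m$,*

$$\sum_jw_{j,m}=1,\qquad\sum_jw_{j,m}b_{j,m}=\ell,\qquad\sum_jw_{j,m}b_{j,m}^2=\ell^2+\frac{\lambda_\ell\lambda_m}{a+1}.$$

*Proof.* The first identity is the definition of $w_{j,m}$ at $t=1$. Put $z_j=b_{j,m}-\ell$. Applying $L$ to the same definition gives

$$\sum_jw_{j,m}z_jP_j=(1-t^2)P_\ell'P_m' .$$

The value at $t=1$ gives $\sum w_{j,m}z_j=0$. The derivative at $t=1$ gives $\sum w_{j,m}z_j\lambda_j=-2\lambda_\ell\lambda_m/(a+1)$. Since $\lambda_j=\lambda_\ell+\lambda_m-2z_j$, it follows that $\sum w_{j,m}z_j^2=\lambda_\ell\lambda_m/(a+1)$. ∎

### 3.2 Properties of Spherical Harmonics

For an orthonormal basis $(f_i)$ of $\mathcal H_j$, the addition theorem states that $\sum_if_i(\omega)f_i(\omega')=N_jP_j(\omega\cdot\omega')$. Setting $\omega'=\omega$, and then applying $\Delta_S$, gives

$$\sum_if_i^2=N_j,\qquad\sum_i|\nabla_Sf_i|^2=\lambda_jN_j. \tag{3.4}$$

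For $f\in\mathcal H_j$, $g\in\mathcal H_\ell$ and $h\in\mathcal H_m$, pairing $\Delta_S(fg)$ with $h$ gives

$$\big\langle h\,\big(\nabla_Sf\cdot\nabla_Sg-\ell(\ell+a+1)fg\big)\big\rangle=-b_{j,m}\langle hfg\rangle. \tag{3.5}$$

**Lemma 3.2.** *$\operatorname{tr}R_j^*R_j=N_\ell\sum_mw_{j,m}b_{j,m}^2\|\varphi_m\|^2$.*

*Proof.* Let $F=\sum_{m\le j+\ell}b_{j,m}\varphi_m$. By the addition theorem the trace equals

$$N_jN_\ell\iint F(\omega)F(\omega')\,(P_jP_\ell)(\omega\cdot\omega')\,d\omega\,d\omega' .$$

By the Funk–Hecke formula, the kernel $N_j(P_jP_\ell)(\omega\cdot\omega')$ acts on $\mathcal H_m$ as multiplication by $N_j\int P_jP_\ell P_m\,d\mu=w_{j,m}$. ∎

## 4. Reduction to an Operator on the Cluster

The only way in which $\Omega$ enters the expansion is through the identity

$$\int_\Omega F\,dx-\int_BF\,dx=\langle\varphi\,F|_S\rangle+\int(\mathbf 1_\Omega-\mathbf 1_B)\big(F(r\omega)-F(\omega)\big)\,dx. \tag{4.1}$$

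If $|F(r\omega)-F(\omega)|\le\Lambda\min(|r-1|,1)$, then the last integral is at most $\Lambda\varepsilon^2$ in absolute value.

*Proof of Proposition 2.1.* Translate $\Omega$ so that the asymmetry is attained by $B$. The function $y\mapsto\int_\Omega|x-y|\,dx$ is $C^1$ and tends to infinity. It therefore has a critical point $y$, and $\Omega-y$ is centred. At this point

$$\Big|\int_B\frac{x-y}{|x-y|}\,dx\Big|\le|\Omega\triangle B| .$$

The left-hand side is the norm of the gradient of a strictly convex radial function of $y$. Hence $y\to0$ as $\mathcal A(\Omega)\to0$. For the translate, $\varepsilon^2\le|\Omega\triangle B|+C|y|\to0$.

For centred $\Omega$, $\langle\varphi\rangle=|\Omega|-|B|=0$ and $\langle\varphi\,\omega\rangle=\int_\Omega\omega\,dx=0$. The bound $\langle|\varphi|\rangle\le|\Omega\triangle B|$ is immediate. Splitting $\Omega\triangle B$ at $|r-1|=\rho$ gives $|\Omega\triangle B|\le C\rho+\varepsilon^2/\rho$ for $0<\rho\le1$. Taking $\rho=\varepsilon$ finishes the proof. ∎

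For the rest of this section put

$$\eta:=\sum_{m\in I}\varphi_m ,$$

so that $\eta=O(\varepsilon)$ in $C^3(S)$.

*Proof of Proposition 2.2.* Direct calculation gives $\tau(1)=-\ell$, $\tau'(1)=-\ell K$ and $\tau(0)\ge0$. On $(0,\infty)$ the derivative $\tau'$ changes sign at most once, from positive to negative. Hence $(\tau(1)-\tau(r))/(r-1)$ is a polynomial of degree $2\ell-2$ which is positive on $[0,\infty)$. It follows that

$$\operatorname{sgn}(\tau(1)-\tau(r))=\operatorname{sgn}(r-1),\qquad|\tau(r)-\tau(1)|\ge c\,|r-1|(1+r)^{2\ell-2}. \tag{4.2}$$

This gives $D\ge c\varepsilon^2$. Next, $\mathbf 1_\Omega-\mathbf 1_B=\operatorname{sgn}(r-1)$ almost everywhere on $\Omega\triangle B$, so

$$D-\ell K\langle\varphi\eta\rangle\ge-\int_{\mathbb R^n}\Big(\ell K\operatorname{sgn}(r-1)\,\eta(\omega)-|\tau(r)-\tau(1)|\Big)_+dx .$$

By (4.2) the integrand is supported in $|r-1|\le C\varepsilon$. There $|\tau(r)-\tau(1)|=\ell K|r-1|+O(\varepsilon^2)$ and $r^{n-1}=1+O(\varepsilon)$. The integral is therefore $\frac12\ell K\|\eta\|^2+O(\varepsilon^3)$. Since $\langle\varphi\eta\rangle=\|\eta\|^2$, the second bound follows. ∎

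The boundary integral is removed by the divergence theorem, as is done with a radial vector field for $\sigma_1$ in [7]. Here the field is tilted towards the normal of the graph of $\eta$, which retains the second order gain in surface area.

*Proof of Proposition 2.3.*

**The trial form.** Fix a smooth function $\chi$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For $f\in\mathcal H_j$ put

$$\tilde f:=r^\ell f(\omega)\quad\text{if }j=\ell,\qquad\tilde f:=\chi(r)\,r^jf(\omega)\quad\text{if }j\ne\ell .$$

Extend this linearly to $V=\bigoplus_{j\le3\ell}\mathcal H_j$. On $B$ the functions $\tilde f$ are harmonic polynomials, and $\Omega\cap B$ is open and non-empty. Hence $f\mapsto\tilde f|_\Omega$ is injective.

Fix a smooth function $\zeta$ supported in $(\frac12,2)$ with $\zeta(1)=1$, and define

$$Y:=\zeta(r)\,\nabla_S\eta(\omega),\qquad Z:=\sqrt{1-|Y|^2}\;\omega-Y .$$

Then $|Z|=1$, and $Z-\omega=-Y+O(\varepsilon^2)$ in $C^2$, with support in $\frac12\le r\le2$. With $\sigma=\ell-\kappa\varepsilon^2$, define a symmetric form on $V$ by

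$$\mathcal E(f,g):=\int_\Omega\Big(\nabla\tilde f\cdot\nabla\tilde g-\sigma\operatorname{div}(\tilde f\tilde g\,Z)\Big)dx .$$

The divergence theorem gives $\int_\Omega\operatorname{div}(\tilde f^2Z)\le\int_{\partial\Omega}\tilde f^2$. The singularity of $Z$ at the origin is harmless: multiply $Z$ by $\min(r/\rho,1)$ and let $\rho\to0$. Hence, by (1.1),

$$\mathcal E\le0\text{ on a subspace of }V\text{ of dimension }k_\ell+1\quad\Longrightarrow\quad\sigma_{k_\ell}(\Omega)\le\sigma. \tag{4.3}$$

Put $q(f,g):=\nabla\tilde f\cdot\nabla\tilde g-\ell\operatorname{div}(\tilde f\tilde g\,\omega)$, so that

$$\mathcal E(f,g)=\int_\Omega q(f,g)-\ell\int_\Omega\operatorname{div}\big(\tilde f\tilde g\,(Z-\omega)\big)+\kappa\varepsilon^2\int_\Omega\operatorname{div}(\tilde f\tilde g\,Z). \tag{4.4}$$

Let $f$ and $g$ have norm one. The second term in (4.4) is $O(\varepsilon^2)$. Indeed, the integral over $B$ equals $\langle fg\,(Z-\omega)\cdot\omega\rangle=O(\varepsilon^2)$, and the integrand is $O(\varepsilon)$ on $\Omega\triangle B$, which has measure $O(\varepsilon)$.

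The third term is $O(\kappa\varepsilon^2)$ if $\tilde f$ or $\tilde g$ has compact support. It is $O(\kappa\varepsilon^2(1+D))$ if $f,g\in\mathcal H_\ell$, because (4.2) gives $\int_\Omega(1+r)^{2\ell-1}dx\le C(1+D)$.

For the first term, Green's formula gives

$$\int_Bq(f,g)=(j-\ell)\langle fg\rangle,\qquad f\in\mathcal H_j,\ g\in V. \tag{4.5}$$

**The blocks of the form.** Let $V'$ be the sum of the spaces $\mathcal H_j\subset V$ with $j\ne\ell$. For $f,g\in V'$ the density $q(f,g)$ has compact support and is $O(1/r)$. Its integral over $\Omega\triangle B$ is therefore $o(1)$. By (4.5), $\mathcal E|_{V'}$ is represented by the operator

$$E'=\bigoplus_{j\ne\ell}(j-\ell)\,\mathrm{Id}_{\mathcal H_j}+o(1). \tag{4.6}$$

Next let $f\in\mathcal H_j$ and $g\in\mathcal H_\ell$. For $r\le2$, and for all $r$ if $j=\ell$,

$$q(f,g)=r^{j+\ell-2}\big(j\ell\,fg+\nabla_Sf\cdot\nabla_Sg\big)-\ell(j+\ell+a+1)\,r^{j+\ell-1}fg. \tag{4.7}$$

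This is bounded near the origin, since the first bracket vanishes when $j=0$. By (3.5), $\langle\varphi\,q(f,g)|_S\rangle=\langle f\,R_jg\rangle$. If $j\ne\ell$, then $q(f,g)$ has compact support and the last integral in (4.1) is $O(\varepsilon^2)$. If $j=\ell$, that integral is $O(D)$ by (4.2). Hence

$$\mathcal E(f,g)=\langle f\,R_jg\rangle+\begin{cases}O(\varepsilon^2),&j\ne\ell,\\ O(\varepsilon^2+D),&j=\ell.\end{cases} \tag{4.8}$$

The trace of the block $j=\ell$ is needed more precisely. By (3.4) and (4.7), the mean of $q(g,g)$ over an orthonormal basis of $\mathcal H_\ell$ is $\tau(r)$, and the mean of $\tilde g^2$ is $r^{2\ell}$. By (4.5), $\int_B\tau=0$. As $|\Omega|=|B|$, the first relation in (4.2) gives

$$\int_\Omega\tau=\int(\mathbf 1_\Omega-\mathbf 1_B)(\tau-\tau(1))=-D .$$

The function $F=\operatorname{div}(r^{2\ell}(Z-\omega))$ is supported in $\frac12\le r\le2$ and is $O(\varepsilon)$ in $C^1$. It satisfies

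$$F|_S=-\Delta_S\eta+O(\varepsilon^2),\qquad\int_BF=\langle(Z-\omega)\cdot\omega\rangle=-\tfrac12\langle|\nabla_S\eta|^2\rangle+O(\varepsilon^4).$$

Since $\langle\varphi\,(-\Delta_S\eta)\rangle=\langle|\nabla_S\eta|^2\rangle$, identity (4.1) gives $\int_\Omega F=\frac12\langle|\nabla_S\eta|^2\rangle+O(\varepsilon^3)$. Thus

$$\frac{\operatorname{tr}\mathcal E|_{\mathcal H_\ell}}{N_\ell}=-D-\frac\ell2\sum_{m\in I}\lambda_m\|\varphi_m\|^2+O\big(\varepsilon^3+\kappa\varepsilon^2(1+D)\big). \tag{4.9}$$

**The Schur complement.** Let $E$ represent $\mathcal E|_{\mathcal H_\ell}$, and let $R:\mathcal H_\ell\to V'$ represent the off-diagonal block. By (4.6), $E'$ is invertible for small $\varepsilon$. Define

$$X:=E-R^*(E')^{-1}R .$$

Each $R_j$ is $O(\varepsilon)$, so (4.6) and (4.8) give

$$X=E-\sum_{\substack{j\le3\ell\\ j\ne\ell}}\frac{R_j^*R_j}{j-\ell}+o(\varepsilon^2).$$

Property (b) now follows from (4.8), and property (c) from (4.9) and Lemma 3.2.

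For (a), suppose that $\langle g\,Xg\rangle\le0$ for some non-zero $g\in\mathcal H_\ell$. The vector $h=g-(E')^{-1}Rg$ is $\mathcal E$-orthogonal to $V'$, and $\mathcal E(h,h)=\langle g\,Xg\rangle\le0$. By (4.6), $\mathcal E$ is negative definite on $\bigoplus_{j<\ell}\mathcal H_j$, which has dimension $k_\ell$. Adjoining $h$ to this space and applying (4.3) gives $\sigma_{k_\ell}(\Omega)\le\ell-\kappa\varepsilon^2$. ∎

## 5. The Sign of the Second Order Coefficients

The sums $G_m$ are the Gegenbauer coefficients of the product of $P_\ell$ with a truncated Green function. Products of solutions of a second order equation satisfy a third order equation, and this leads to a recurrence in $m$. The device is classical; differential equations for products were used for linearisation coefficients by Hylleraas [12]. Here the pole of the Green function contributes a source term.

**Lemma 5.1.** *For odd $m$ with $1\le m\le2\ell-1$,*

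$$\alpha_mG_m=\beta_mG_{m-2}+(a-1)(2m+a-2), \tag{5.1}$$

*where*

$$\alpha_m:=m(m+a-1)(\nu^2-m^2),\qquad\beta_m:=(m-1)(m+a-2)\big(\nu^2-(m+a-2)^2\big).$$

*For $m=1$ the term containing $\beta_1=0$ is absent.*

*Proof.* Let $u=P_\ell$. With $j$ running over $0\le j\le3\ell$ such that $j-\ell$ is odd, put

$$h:=\sum_jN_jP_j,\qquad g:=\sum_j\frac{N_jP_j}{\lambda_j-\lambda_\ell},\qquad F:=ug,\qquad\Gamma:=(1-t^2)u'g' .$$

Then $(L+\lambda_\ell)g=-h$. By (3.3), $G_m=\int FP_m\,d\mu$ for odd $m\le2\ell-1$. By (3.1),

$$\int hf\,d\mu=f(1) \tag{5.2}$$

for every polynomial $f$ of degree at most $3\ell$ with the parity of $\ell+1$.

The differential equations for $u$ and $g$ give

$$(L+2\lambda_\ell)F+uh=2\Gamma,\qquad(\Theta+2at)\Gamma+\lambda_\ell\Theta F+h\,\Theta u=0 .$$

Eliminating $\Gamma$,

$$(\Theta+2at)\big((L+2\lambda_\ell)F+uh\big)+2\lambda_\ell\Theta F+2h\,\Theta u=0 .$$

Integrate this against $P_p\,d\mu$, where $p=m-1$ is even, and take adjoints. By (5.2), the terms containing $h$ contribute

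$$\int h\Big(u\,\big((a-1)t-\Theta\big)P_p+2P_p\,\Theta u\Big)d\mu=a-1 ,$$

because $\Theta f$ vanishes at $t=1$ for every polynomial $f$. The remaining terms contribute $\int FW\,d\mu$, where

$$W=(L+2\lambda_\ell)\big((a-1)t-\Theta\big)P_p-2\lambda_\ell\big((a+1)t+\Theta\big)P_p .$$

By (3.2),

$$(2p+a)\big((a-1)t-\Theta\big)P_p=(p+a)(a-1-p)P_{p+1}+p(p+2a-1)P_{p-1},$$

$$(2p+a)\big((a+1)t+\Theta\big)P_p=(p+a)(p+a+1)P_{p+1}-p(p-1)P_{p-1}.$$

Using (3.1) and $4\lambda_\ell+a^2=\nu^2$, these give $(2p+a)W=-\alpha_mP_m+\beta_mP_{m-2}$. Since $\int FW\,d\mu+a-1=0$ and $2p+a=2m+a-2$, this is (5.1). ∎

*Proof of Proposition 2.4.* Write $M_m:=\lambda_m+2\ell$. The claim is that

$$G_m\ge\frac{a-1}{(\nu-1)M_m}.$$

For $m=1$, (5.1) gives $G_1=(a-1)/(\nu^2-1)$. As $M_1=\nu+1$, equality holds.

For $m\in I$ both $\alpha_m$ and $\beta_m$ are positive, and $a-1\ge0$. By (5.1) and induction, it is enough to show that

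$$\frac{\beta_m}{M_{m-2}}+(\nu-1)s-\frac{\alpha_m}{M_m}\ge0,\qquad s:=2m+a-2. \tag{5.3}$$

With $e:=(m-1)(m+a-2)$,

$$\alpha_m=(e+s)(\nu^2-m^2),\qquad\beta_m=e(\nu^2-m^2)-(a-2)es,\qquad M_m-M_{m-2}=2s .$$

Hence the left-hand side of (5.3) is $s/(M_mM_{m-2})$ times

$$(\nu^2-m^2)(2e-M_{m-2})-(a-2)eM_m+(\nu-1)M_mM_{m-2}.$$

On multiplying out, this polynomial in $\ell,m,a$ equals

$$2\ell\,(m-1)(m+a-1)\big(6\ell+m(m-2)+(m+2)a\big),$$

which is positive. ∎

*Proof of Proposition 2.5.* Let $m\in I$, so that $\ell\ge2$. Abbreviate $w_j=w_{j,m}$, $b_j=b_{j,m}$, $\lambda=\lambda_m$ and $M=\lambda+2\ell$. Put

$$x_j:=\lambda_j-\lambda_\ell,\qquad y_j:=j+\ell+a .$$

Then $x_j=(j-\ell)y_j$ and $y_j=\nu+(j-\ell)$, whence

$$\frac1{j-\ell}=\frac\nu{x_j}+\frac1{y_j}.$$

Also $b_j=\frac12(M-x_j)$, and so $\sum w_jx_j=\lambda$ by Lemma 3.1. Therefore

$$\sum_j\frac{w_jb_j^2}{j-\ell}=\frac\nu4\big(M^2G_m-\lambda-4\ell\big)+U,\qquad U:=\sum_j\frac{w_jb_j^2}{y_j}.$$

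Inserting this in the definition of $T_m$, and then using Proposition 2.4,

$$-4T_m=\nu M^2G_m-aM-2\ell+4U\ \ge\ 4U-\frac{2\ell(\lambda+K)}{\nu-1}. \tag{5.4}$$

If $w_j\ne0$, then $y_j\le2\ell+m+a\le K$. The inequality $y_j\le K$ is strict for $j=|\ell-m|<\ell$, and for this index $w_j$ and $b_j$ are positive. Lemma 3.1 thus gives

$$U>\frac{\ell\big(\ell(a+1)+(\ell+a)\lambda\big)}{(a+1)K}.$$

By (5.4), it remains to check that

$$2(\nu-1)\big(\ell(a+1)+(\ell+a)\lambda\big)-(a+1)K(\lambda+K)\ge0. \tag{5.5}$$

The left-hand side is increasing in $\lambda$, since $2(\nu-1)\ge K$ and $\ell+a>a+1$. Moreover $\lambda\ge\lambda_3=3(a+3)$. At $\lambda=3(a+3)$ the left-hand side of (5.5) equals

$$24\,\ell(\ell-2)+2(a-1)^2(a+4),$$

which is non-negative. ∎

## 6. Splitting of the Cluster and Local Maximality

*Proof of Proposition 2.6.* The volume of $U_t:=\{r<1+t\psi\}$ is $|B|+O(t^2)$, so the dilation may be ignored. Pull the two quadratic forms in (1.1) back from $U_t$ to $B$ by a smooth diffeomorphism depending linearly on $t$. They then depend analytically on $t$. By analytic perturbation theory [13, Chapter VII], the eigenvalue $\ell$ splits into $N_\ell$ analytic branches. Their derivatives at $t=0$ are the eigenvalues of the form

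$$\frac d{dt}\Big|_{t=0}\Big(\int_{U_t}\nabla\tilde f\cdot\nabla\tilde g-\ell\int_{\partial U_t}\tilde f\tilde g\Big),\qquad f,g\in\mathcal H_\ell .$$

The dependence of the pull-backs of $\tilde f$ and $\tilde g$ on $t$ does not contribute, because $\tilde f$ and $\tilde g$ are eigenfunctions at $t=0$.

The scalar product of $\omega$ with the unit normal of $\partial U_t$ is $1+O(t^2)$. The bracket therefore equals $\int_{U_t}q(f,g)+O(t^2)$, and its derivative is $\langle\psi\,q(f,g)|_S\rangle$. The result follows from (4.7) and (3.5). ∎

*Proof of Theorem 1.1.*

(i) By Proposition 2.1, it may be assumed that $\Omega$ is centred and that $\varepsilon$ is as small as required. If $\varepsilon=0$, then $\Omega=B$, so let $\varepsilon>0$. Suppose that

$$\sigma_{k_\ell}(\Omega)>\ell-\kappa\varepsilon^2, \tag{6.1}$$

where $\kappa\in(0,1]$ will be chosen below. By Proposition 2.3(a), $X$ is positive definite.

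The even modes are treated first. By Proposition 2.3(c),

$$0<\operatorname{tr}X/N_\ell\le-(1-C\varepsilon^2)D+C\varepsilon^2 .$$

Hence $D=O(\varepsilon^2)$ and $\operatorname{tr}X=O(\varepsilon^2)$. As $X$ is positive definite, $X=O(\varepsilon^2)$, and Proposition 2.3(b) gives $R_\ell=O(\varepsilon^2)$. For even $m\le2\ell$ one has $b_{\ell,m}=\frac12\lambda_m+\ell>0$, and $w_{\ell,m}>0$ by (3.3). Lemma 3.2 therefore yields

$$\|\varphi_m\|=O(\varepsilon^2)\qquad\text{for even }m\le2\ell. \tag{6.2}$$

Now consider the terms with $m\notin I$ in the double sum of Proposition 2.3(c). Those with $j>\ell$ contribute non-positively to the trace and may be dropped. Those with $j<\ell$ have $m\le2\ell-1$ by (3.3), so that $m=1$ or $m$ is even. They are $O(\varepsilon^4)$, by $\varphi_1=0$ and (6.2). For $m\in I$, every $j$ with $w_{j,m}\ne0$ satisfies $j\le3\ell$ and $j\ne\ell$, and so occurs in the sum.

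By Proposition 2.5 there is $\theta\in(0,1)$, depending only on $n$ and $\ell$, such that $T_m+\frac12\theta\ell K\le0$ for all $m\in I$. Apply the first bound of Proposition 2.2 to $\theta D$, and the second to $(1-\theta)D$. This gives

$$0<\frac{\operatorname{tr}X}{N_\ell}\le\sum_{m\in I}\Big(T_m+\frac{\theta\ell K}2\Big)\|\varphi_m\|^2-c\,\theta\varepsilon^2+C\kappa\varepsilon^2+o(\varepsilon^2).$$

Fix $\kappa$ with $C\kappa\le c\theta/2$. The right-hand side is then negative for small $\varepsilon$, so (6.1) is false. Since $\mathcal A(\Omega)\le C\varepsilon$ by Proposition 2.1,

$$\sigma_{k_\ell}(\Omega)\le\ell-\kappa\varepsilon^2\le\ell-c\,\mathcal A(\Omega)^2 .$$

(ii) Fix $\omega_0\in S$, and apply Proposition 2.6 to

$$\psi(\omega):=\sum_{m=2,4,\dots,2\ell}\frac{N_m}{b_{\ell,m}}\,P_m(\omega\cdot\omega_0).$$

The domains $\Omega_t$ are smooth, and strictly convex for small $t$. For $f,g\in\mathcal H_\ell$, the product $fg$ is a sum of harmonics of even degree at most $2\ell$. By the addition theorem, the form in Proposition 2.6 is

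$$-\sum_{m=2,4,\dots,2\ell}\big(\Pi_m(fg)\big)(\omega_0)=\langle fg\rangle-f(\omega_0)g(\omega_0).$$

By (3.4), its eigenvalues are $\mu_0=1-N_\ell$ and $\mu_1=\dots=\mu_{N_\ell-1}=1$. Hence $\sigma_k(\Omega_t)=\ell+t+O(t^2)$ for all $k_\ell<k<k_{\ell+1}$. ∎

## Appendix A. Optimality of the Exponent in Theorem 1.1

Take a non-zero $\psi\in\mathcal H_3$ in Proposition 2.6. As $\psi$ is odd and $fg$ is even, the first order form vanishes. Hence $\sigma_{k_\ell}(\Omega_t)=\ell+O(t^2)$.

Let $B+y$ attain the asymmetry of $\Omega_t$. Then $|B\triangle(B+y)|\le2|\Omega_t\triangle B|=O(t)$, so $y=O(t)$. Thus $B+y$ is the region $r<1+y\cdot\omega+O(t^2)$. Since $\psi$ is orthogonal to the linear functions,

$$\mathcal A(\Omega_t)\ge c\,\langle|t\psi-y\cdot\omega|\rangle-O(t^2)\ge c\,\frac{t\|\psi\|^2}{\max|\psi|}-O(t^2).$$

Therefore $\sigma_{k_\ell}(B)-\sigma_{k_\ell}(\Omega_t)=O(\mathcal A(\Omega_t)^2)$, and part (i) fails with any exponent smaller than $2$.
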